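\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ev}{|\lambda|}
\newcommand{\wl}{\prec_{w\log}}
\newcommand{\unorm}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Spectral Log-Majorization]{Spectral Log-Majorization and\\
Sharp Multivariate Trace Inequalities}
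\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the log-majorization theorems of Hiai, K\"onig and Tomamichel
[\emph{Ann.\ Henri Poincar\'e} (2017)]. Their characterization of
log-majorization with integral average holds without its integrability
hypothesis, and their multivariate Araki-Lieb-Thirring and Golden-Thompson
inequalities hold with eigenvalues in place of singular values. We prove both
statements in every semifinite von Neumann algebra. For small matrices whose sum
has simple spectrum, the eigenvalue bound is exact up to an exponentially small
error. We also determine the equality cases of the singular value bound, which
settles a problem of Hiai, and improve the fidelity and measured relative
entropy bounds for the data processing inequality.
\end{abstract}
\maketitle

\section{Introduction}

One log-majorization between two lists of eigenvalues encodes a whole family of
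trace and norm inequalities. Hiai, K\"onig and Tomamichel~\cite{HKT} showed that
this persists when one of the lists is an average. In outline, their main result
is the following.
\begin{quote}
\emph{For positive semi-definite matrices $A$ and $B_\xi$, the relation
$\lambda(A)\prec_{\log}\exp\int\log\lambda(B_\xi)\,\di\nu$ holds if and only if
$\unorm{f(A)}\le\exp\int\log\unorm{f(B_\xi)}\,\di\nu$ for all unitarily
invariant norms and all $f$ with $\log f(e^x)$ convex.}\hfill$(\star)$
\end{quote}
They proved the equivalence with a third, additive condition only under an
integrability hypothesis, which they considered hard to remove
\cite[Thm.~14 and Rem.~2]{HKT}. They applied $(\star)$ to a log-majorization
form of the multivariate inequalities of Sutter, Berta and
Tomamichel~\cite{SBT}. For Hermitian $H_1,\dots,H_n$ its Golden-Thompson case is
\begin{equation}\label{eq:hkt}
\lambda\bigl(e^{H_1+\dots+H_n}\bigr)\prec_{\log}
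\exp\int_{\bR}\log\mu\bigl(e^{(1+\ci t)H_1}\cdots e^{(1+\ci t)H_n}\bigr)\,
\di\beta_0(t),
\end{equation}
where $\mu(X)$ lists the singular values of $X$ and $\beta_0$ is a fixed
probability measure (see Section~\ref{sec:pre} for the notation).

We show that $\mu$ can be replaced in~\eqref{eq:hkt} by the list $\ev$ of moduli
of eigenvalues, which is smaller by Weyl's inequality. Two matrices already show
the effect. For $n=2$ we obtain
\begin{align*}
\lambda\bigl(e^{H_1+H_2}\bigr)
&\prec_{\log}\exp\int_{\bR}\log\ev\bigl(e^{(1+\ci t)H_1}e^{(1+\ci t)H_2}\bigr)
\,\di\beta_0(t)\\
&\prec_{\log}\lambda\bigl(e^{H_1}e^{H_2}\bigr),
\end{align*}
where the outer relation is the classical one~\cite{Araki}. Let $H_1,H_2$ be
$\eps$ times two different Pauli matrices. The logarithm of the top eigenvalue
is $\sqrt2\,\eps$ on the left, and it is
$\operatorname{arcosh}(\cosh^2\eps)=\sqrt2\,\eps+\frac{\sqrt2}{12}\eps^3+O(\eps^5)$
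on the right. For the middle term it is $\sqrt2\,\eps+O(e^{-c/\eps})$ with
$c>0$. The new bound is thus correct to all orders in $\eps$.

In Section~\ref{sec:avg} we remove the integrability hypothesis from
\cite[Thm.~14]{HKT}, drop the continuity and uniform boundedness of $B_\xi$, and
pass from matrices to measurable operators (Theorems~\ref{th:weak}
and~\ref{th:strong}). Our main result, Theorem~\ref{th:main} in
Section~\ref{sec:main}, is the eigenvalue form of the multivariate
log-majorizations in an arbitrary semifinite von Neumann algebra.
Section~\ref{sec:sharp} concerns matrices. Theorem~\ref{th:sharp} proves the
exponential accuracy seen above for any number of factors, and gives a variant
that is an identity on an open set of tuples. In contrast,
Theorem~\ref{th:equality} shows that~\eqref{eq:hkt} is an equality only when
$e^{zH_1}\cdots e^{zH_n}=e^{z(H_1+\dots+H_n)}$ for all $z$. This answers the
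question raised in~\cite[Sec.~4]{Hiai24}. Section~\ref{sec:app} derives norm
inequalities and answers the closing question of~\cite{HKT}, on whether
log-majorization improves the application to quantum information.

The closest work in infinite dimensions known to us treats two measurable
operators~\cite{Kosaki,DDSZ}, or $L^p$-norms with $p\ge1$ of products with
bounded factors~\cite{Hollands,JL}. Our tools are largely classical.
Antisymmetric tensor powers are replaced by the subharmonicity of the
Fuglede-Kadison determinant, due to Brown~\cite{Brown}; see
Appendix~\ref{app:sub}. The step from singular values to eigenvalues is short,
and follows Vesentini's proof that the logarithm of the spectral radius is
subharmonic~\cite{Vesentini}. In a related spirit, Lemm and Sutter~\cite{LS}
applied~\cite{SBT} to long products to bound Lyapunov exponents.

\section{Preliminaries}\label{sec:pre}

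\subsection*{Singular values and eigenvalues}
Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace
$\tau$, and put $\ell:=\tau(I)\in(0,\infty]$. The letter $s$ always denotes a
finite number in $(0,\ell]$. In the \emph{matrix case}, $\cM$ consists of the
$d\times d$ matrices, $\tau=\tr$, and vectors in $\bR^d$ are identified with
step functions on $(0,d)$. We write $\lambda(X)$ for the eigenvalues, in
decreasing order, of a matrix with real spectrum.

For a $\tau$-measurable operator $X$ let
$\mu_u(X):=\inf\{r\ge0:\tau(1_{(r,\infty)}(|X|))\le u\}$. This function of $u$
is non-increasing and right-continuous, and $\mu(X^\dag)=\mu(X)$. By
\cite[Lemma~2.5]{FK},
\begin{equation}\label{eq:fk}
\mu_{u+v}(X+Y)\le\mu_u(X)+\mu_v(Y),\qquad\mu_{u+v}(XY)\le\mu_u(X)\mu_v(Y),
\end{equation}
and $|\mu_u(X)-\mu_u(Y)|\le\|X-Y\|$. The operators with
$\int_0^1\log^+\mu_u(X)\,\di u<\infty$ form a $*$-algebra $\cL\supset\cM$. On it
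the functional $\Lambda_s(X):=\int_0^s\log\mu_u(X)\,\di u\in[-\infty,\infty)$
satisfies
\begin{equation}\label{eq:horn}
\Lambda_s(XY)\le\Lambda_s(X)+\Lambda_s(Y)
\end{equation}
by~\cite{FK,DDSZ}, with equality if $s=\ell<\infty$ by~\cite{HS07}. Hence we may
define
\[
\Gamma_s(X):=\lim_{m\to\infty}\frac{\Lambda_s(X^m)}m=\inf_m\frac{\Lambda_s(X^m)}m ,
\]
and the convergence is monotone along $m=2^j$. Both $\Lambda_s$ and $\Gamma_s$
are upper semicontinuous on $\cM$ in norm, because $\Lambda_s(X)$ is the infimum
of the continuous functions $\int_0^s\log(\mu_u(X)+\eps)\,\di u$.

\begin{lemma}\label{lm:ev}
For $X\in\cL$ there is a unique non-increasing right-continuous function
$\ev(X):(0,\ell)\to[0,\infty)$ with $\Gamma_s(X)=\int_0^s\log\ev(X)$ for all
$s$. If $X\ge0$, then $\ev(X)=\mu(X)$. In the matrix case $\ev(X)$ lists the
moduli of the eigenvalues of $X$.
\end{lemma}

\begin{proof}
Each function $s\mapsto\Lambda_s(X^m)$, extended by $0$ at $s=0$, is concave and
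upper semicontinuous. The same then holds for $s\mapsto\Gamma_s(X)$, which is
therefore the integral of its right derivative (set to $-\infty$ beyond the
interval of finiteness). For $X\ge0$ we have $\mu(X^m)=\mu(X)^m$. For matrices,
$\Lambda_s$ is affine between integers and $\Lambda_k(X)=\log\|{\wedge^k}X\|$,
so the last claim is Gelfand's formula for $\wedge^kX$.
\end{proof}

\subsection*{Majorization and symmetric norms}
Let $a,b:(0,\ell)\to[0,\infty)$ be non-increasing, with $\log^+a$ and $\log^+b$
integrable near $0$. We write $a\wl b$ if $\int_0^s\log a\le\int_0^s\log b$ for
all $s$, and $a\prec_{\log}b$ if moreover $\ell<\infty$ and equality holds at
$s=\ell$. The additive version of $\prec_{\log}$ is written $\prec$. By
construction $\ev(X)\wl\mu(X)$, with $\prec_{\log}$ if $\ell<\infty$.

A \emph{symmetric norm} is a functional
$\unorm{\phi}=\sup_{w\in W}\int_0^\ell w\phi^*$ on measurable functions
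$\phi:(0,\ell)\to[0,\infty]$. Here $\phi^*$ is the decreasing rearrangement and
$W$ is a non-empty countable set of non-zero, non-negative, non-increasing
functions. By duality this covers all unitarily invariant matrix norms and all
rearrangement invariant norms with the Fatou property~\cite[Ch.~2]{BS}. The Ky
Fan norm $\int_0^s\phi^*=\sup_{|E|=s}\int_E\phi$ is an example. By Hardy's
lemma, domination in all Ky Fan norms implies domination in all symmetric norms.
Consequently
\begin{equation}\label{eq:mink}
\unorm{\textstyle\int\phi_\xi\,\di\nu}\le\int\unorm{\phi_\xi}\,\di\nu .
\end{equation}

Let $\cC$ be the set of $g:(0,\infty)\to[0,\infty)$ with $g(e^x)$ convex, and
$\cC_{\log}\subset\cC$ the set of $f:(0,\infty)\to(0,\infty)$ with $\log f(e^x)$
convex. We set $g(0):=g(0^+)\in[0,\infty]$. For $A\ge0$ the usual norm of $g(A)$
equals $\unorm{g(\mu(A))}$ if $g$ is non-decreasing or $\ell<\infty$. The next
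lemma goes back to Hardy, Littlewood, P\'olya and Weyl.

\begin{lemma}\label{lm:convex}
Let $g\in\cC$. Suppose that $a\wl b$ and $g$ is non-decreasing, or that
$a\prec_{\log}b$ and $\log b$ is integrable. Then
$\unorm{g(a)}\le\unorm{g(b)}$ for every symmetric norm.
\end{lemma}

\begin{proof}
Since $\int_0^s(\log a-c)_+=\sup_{0\le s'\le s}\int_0^{s'}(\log a-c)$, we have
$\int_0^s(\log a-c)_+\le\int_0^s(\log b-c)_+$ for all $c\in\bR$. In the first
case $g(e^x)$ is a constant plus a positive mixture of the functions $(x-c)_+$,
so $\int_0^sg(a)\le\int_0^sg(b)$. In the second case the equality at $s=\ell$
also handles affine functions and $(c-x)_+$. Thus
$\int_0^\ell h(\log a)\le\int_0^\ell h(\log b)$ for every convex $h$. Take
$h(x)=(g(e^x)-r)_+$ and use
$\int_0^s\phi^*=\inf_{r\ge0}\bigl(rs+\int(\phi-r)_+\bigr)$.
\end{proof}

\subsection*{Harmonic measure of the strip}
For $\theta\in(0,1)$ put
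\[
\di\beta_\theta(t):=\frac{\sin\pi\theta\;\di t}{2\theta(\cosh\pi t+\cos\pi\theta)},
\qquad
\di\alpha_\theta(t):=\frac{\sin\pi\theta\;\di t}{2\theta(\cosh\pi t-\cos\pi\theta)},
\]
and define $\beta_0,\alpha_0$ by the pointwise limits of the densities. Each
$\beta_\theta$ is an even probability measure, so $\beta_\theta\to\beta_0$ in
total variation as $\theta\searrow0$. The harmonic measure of the strip
$0<\re z<1$ at $\theta$ is $\theta\alpha_\theta$ on the left edge and
$\theta\beta_\theta$ on the right edge~\cite{Widder}. The Phragm\'en-Lindel\"of
principle therefore gives Hirschman's lemma~\cite{Hirschman} in the following
form. We count the constant $-\infty$ as subharmonic.

\begin{lemma}\label{lm:hirschman}
Let $v$ be subharmonic and bounded above on the strip. Let $v_0,v_1$ be upper
semicontinuous and bounded above on $\bR$, with
$\limsup_{z\to j+\ci t}v(z)\le v_j(t)$ for $j=0,1$. Then
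$v(\theta)/\theta\le\int v_0\,\di\alpha_\theta+\int v_1\,\di\beta_\theta$ for
$\theta\in(0,1)$.
\end{lemma}

\section{(Weak) log-majorization with integral average}\label{sec:avg}

Let $(\Xi,\nu)$ be any probability space. Let $a$ and $b_\xi$, $\xi\in\Xi$, be
non-increasing functions from $(0,\ell)$ to $[0,\infty)$, with $b_\xi(u)$
jointly measurable. We assume only that $\int_0^s\log^+a$ and
$\int_\Xi\int_0^s\log^+b_\xi\,\di\nu$ are finite for all $s$. Then
\[
b(u):=\exp\int_\Xi\log b_\xi(u)\,\di\nu(\xi)
\]
is well defined, and $\int_0^s\log b=\int_\Xi\int_0^s\log b_\xi\,\di\nu$. An
integral whose positive part diverges is read as $+\infty$. The setting
of~\cite{HKT} is the matrix case with $a=\lambda(A)$ and
$b_\xi=\lambda(B_\xi)$, where $B_\xi$ is continuous and uniformly bounded.

\begin{theorem}\label{th:weak}
Consider the statements
\begin{enumerate}[(i)]
\item $a\wl b$;
\item for all non-decreasing $f\in\cC_{\log}$ and all symmetric norms,
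\begin{equation}\label{eq:f}
\unorm{f(a)}\le\exp\int_\Xi\log\unorm{f(b_\xi)}\,\di\nu(\xi);
\end{equation}
\item for all non-decreasing $g\in\cC$ and all symmetric norms,
\begin{equation}\label{eq:g}
\unorm{g(a)}\le\int_\Xi\unorm{g(b_\xi)}\,\di\nu(\xi).
\end{equation}
\end{enumerate}
Then {\rm(i)}$\iff${\rm(iii)}$\implies${\rm(ii)}. All three are equivalent if
$\int_\Xi\log^+(\sup b_\xi)\,\di\nu<\infty$, which always holds in the matrix
case.
\end{theorem}

\begin{theorem}\label{th:strong}
Let $\ell<\infty$ and consider the statements
\begin{enumerate}[(I)]
\item $a\prec_{\log}b$;
\item \eqref{eq:f} holds for all $f\in\cC_{\log}$ and all symmetric norms;
\item \eqref{eq:g} holds for all $g\in\cC$ and all symmetric norms.
\end{enumerate}
Then {\rm(I)}$\iff${\rm(III)}$\implies${\rm(II)}. In the matrix case all three
are equivalent.
\end{theorem}

These theorems contain \cite[Thms.~7, 10 and~14]{HKT}. There, (III)$\implies$(I)
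requires $\int\|B_\xi^{-p}\|_1\,\di\nu<\infty$ for some $p>0$. We avoid this by
testing with $\log^+(R/x)$ rather than with negative powers.

\begin{remark}
Outside the matrix case, (ii) alone does not imply (i). Take $\ell=1$,
$b_\xi(u)=\exp(u^{-1/2})$ and $a=2b$. Every non-constant $f$ in (ii) grows at
least like a power, so the right-hand side of~\eqref{eq:f} is infinite. Thus
(ii) holds, while (i) fails.
\end{remark}

\begin{proof}[Proof of {\rm(i)}$\implies${\rm(ii), (iii)} and
{\rm(I)}$\implies${\rm(II), (III)}]
Suppose first that the test function is non-decreasing or that $\log b$ is
integrable. By Lemma~\ref{lm:convex} we may replace $a$ by $b$. For almost every
$u$ we have $g(b(u))\le\int g(b_\xi(u))\,\di\nu$. This is Jensen's inequality if
$b(u)>0$, and it follows from monotonicity if $b(u)=0$. Now~\eqref{eq:mink}
gives~\eqref{eq:g}.

For~\eqref{eq:f}, put $N_\xi:=\max\{\unorm{f(b_\xi)},\eps\}$ with $\eps>0$. We
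may assume $\int\log N_\xi\,\di\nu<\infty$. Apply Jensen's inequality to the
exponential and then to $\log f(e^x)$, again using monotonicity where $b(u)=0$.
This yields, for almost every $u$,
\[
\int_\Xi\frac{f(b_\xi(u))}{N_\xi}\,\di\nu
\ge f(b(u))\exp\Bigl(-\int_\Xi\log N_\xi\,\di\nu\Bigr).
\]
By~\eqref{eq:mink} the left-hand side has norm at most $1$. Letting
$\eps\searrow0$ proves~\eqref{eq:f}.

There remains the case that $\ell<\infty$, $\int_0^\ell\log b=-\infty$, and the
test function is not non-decreasing. Then $g(e^x)$, respectively $\log f(e^x)$,
has a minorant $c_1-c_2x$ with $c_2>0$. Chebyshev's rearrangement inequality
gives $\unorm{\phi}\ge c\,\ell^{-1}\int_0^\ell\phi$ for some $c>0$. Therefore
\begin{align*}
\unorm{g(b_\xi)}&\ge c\Bigl(c_1-\frac{c_2}\ell\int_0^\ell\log b_\xi\Bigr),\\
\log\unorm{f(b_\xi)}&\ge\log c+c_1-\frac{c_2}\ell\int_0^\ell\log b_\xi ,
\end{align*}
and the right-hand sides of~\eqref{eq:g} and~\eqref{eq:f} are infinite.
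\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\implies${\rm(i)} and
{\rm(III)}$\implies${\rm(I)}]
The Ky Fan norms and $g(x)=\log^+(x/\eps)$ give
$\int_0^s\log\max\{a,\eps\}\le\int_\Xi\int_0^s\log\max\{b_\xi,\eps\}\,\di\nu$.
Letting $\eps\searrow0$ proves (i).

Under (III) it remains to show $\int_0^\ell\log a\ge\int_0^\ell\log b$, and we
may assume that the right-hand side is finite. The function
$g(x)=\log^+(R/x)=\log R-\log\min\{x,R\}$ lies in $\cC$. With the $L^1$-norm it
gives
\[
\int_0^\ell\log\min\{a,R\}\ge\int_\Xi\int_0^\ell\log\min\{b_\xi,R\}\,\di\nu .
\]
Monotone convergence as $R\nearrow\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\implies${\rm(i)} and
{\rm(II)}$\implies${\rm(I)} under the stated hypotheses]
We follow~\cite{HKT}. For $f(x)=x^p$ with $p>0$, Jensen's inequality
and~\eqref{eq:f} give
\[
\frac1s\int_0^s\log a\le
\int_\Xi\frac1p\log\Bigl(\frac1s\int_0^sb_\xi^p\Bigr)\,\di\nu .
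\]
The integrand is at most $\log\sup b_\xi$ and decreases to
$\frac1s\int_0^s\log b_\xi$ as $p\searrow0$, so (i) follows. For (I) in the
matrix case we may assume $\int_0^d\log b>-\infty$. Then
$\log^+\sup(1/b_\xi)$ is integrable, and the same argument with $f(x)=x^{-p}$
and $s=d$ gives $\int_0^d\log a\ge\int_0^d\log b$.
\end{proof}

\section{Multivariate log-majorization for eigenvalues}\label{sec:main}

For positive $A_1,\dots,A_n\in\cL$ and $\re z>0$ define, with $0^z:=0$,
\[
G(z):=A_1^z\cdots A_n^z,\qquad P(t):=G(1-\ci t)^\dag\,G(1+\ci t).
\]

\begin{theorem}\label{th:main}
For every $\theta\in(0,1)$,
\begin{align}
\ev(G(\theta))^{1/\theta}
&\wl\exp\int_\bR\log\ev(G(1+\ci t))\,\di\beta_\theta(t),\label{eq:A}\\
\mu(G(\theta))^{1/\theta}
&\wl\exp\int_\bR\tfrac12\log\ev(P(t))\,\di\beta_\theta(t)\notag\\
&\wl\exp\int_\bR\log\mu(G(1+\ci t))\,\di\beta_\theta(t).\label{eq:B}
\end{align}
Suppose that $A_j=e^{H_j}$, where the $H_j$ are self-adjoint, affiliated with
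$\cM$ and bounded above, and that their form sum $K$ is densely defined. Then
\begin{align}
\mu(e^K)&\wl\exp\int_\bR\log\ev(G(1+\ci t))\,\di\beta_0(t)\notag\\
&\wl\exp\int_\bR\log\mu(G(1+\ci t))\,\di\beta_0(t).\label{eq:C}
\end{align}
If $\ell<\infty$, and in~\eqref{eq:C} the $H_j$ are bounded, all these relations
hold with $\prec_{\log}$.
\end{theorem}

For matrices, the relations between the outer terms of~\eqref{eq:B} and
of~\eqref{eq:C} are those of~\cite[Sec.~6]{HKT}. The middle term
of~\eqref{eq:C} then differs from the last one unless $G(1+\ci t)$ is normal for
all $t$, because $\ev(X)=\mu(X)$ only for normal $X$. Applying~\eqref{eq:B} to
$A^{1/2}$ and $B^{1/2}$ refines Araki's log-majorization~\cite{Araki} to
\[
\lambda(A^\theta B^\theta)^{1/\theta}\prec_{\log}
\exp\int_\bR\log\ev(A^{1+\ci t}B^{1+\ci t})\,\di\beta_\theta(t)
\prec_{\log}\lambda(AB).
\]

The analytic input is the following proposition, proved in
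Appendix~\ref{app:sub}.

\begin{proposition}\label{pr:sub}
Let $F$ be an $\cM$-valued holomorphic function on $\re z>0$. Then
$\Lambda_s(F(z))$ and $\Gamma_s(F(z))$ are subharmonic. If
$\|F(z)\|\le e^{C\re z}$ for some $C$, then
\begin{equation}\label{eq:S}
\Lambda_s(F(\theta))\le\theta\int_\bR\Lambda_s(F(1+\ci t))\,\di\beta_\theta(t),
\qquad0<\theta<1 .
\end{equation}
\end{proposition}

\subsection*{Proof of Theorem~\ref{th:main}}
We first prove~\eqref{eq:S} for $F=G$ and then pass to eigenvalues.

\begin{proof}[Proof of~\eqref{eq:S} for $F=G$]
If the $A_j$ are bounded, then $G$ is norm-holomorphic and
$\|G(z)\|\le\prod_j\|A_j\|^{\re z}$, so Proposition~\ref{pr:sub} applies.

In general let $e_j:=1_{(m,\infty)}(A_j)$, and form $G_m$ from the bounded
operators $A_j(I-e_j)$. Put
\[
\delta=\delta_m:=\sum_j\tau(e_j),\qquad
\eta_m:=\sum_j\int_0^\delta\log^+\mu(A_j).
\]
Both tend to $0$ as $m\to\infty$. By telescoping, $G(z)-G_m(z)$ is a sum of $n$
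terms of the form $Xe_jY$. Hence $\mu_\delta(G(z)-G_m(z))=0$ by~\eqref{eq:fk}
and right-continuity, and so
\begin{equation}\label{eq:shift}
\mu_{u+\delta}(G(z))\le\mu_u(G_m(z)),\qquad
\mu_{u+\delta}(G_m(z))\le\mu_u(G(z)).
\end{equation}
In particular $\mu_u(G(1+\ci t))=\sup_m\mu_{u+\delta_m}(G_m(1+\ci t))$ is lower
semicontinuous in $t$. Applied also to repeated tuples, this shows that all
integrands in the theorem are measurable.

For $0<\re z\le1$, both $\Lambda_\delta(G(z))$ and $\Lambda_\delta(G_m(z))$ are
at most $\eta_m$ by~\eqref{eq:horn}. Let $2\delta<s$, split the integrals at
$u=\delta$, and use~\eqref{eq:shift} to get
\begin{align*}
\Lambda_s(G(\theta))&\le\eta_m+\Lambda_{s-\delta}(G_m(\theta)),\\
\Lambda_{s-\delta}(G_m(1+\ci t))&\le\eta_m+\Lambda_{s-2\delta}(G(1+\ci t)).
\end{align*}
The bounded case now gives
\[
\Lambda_s(G(\theta))\le2\eta_m
+\theta\int_\bR\Lambda_{s-2\delta}(G(1+\ci t))\,\di\beta_\theta(t).
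\]
The integrands are at most $\sum_j\int_0^s\log^+\mu(A_j)$ and converge to
$\Lambda_s(G(1+\ci t))$. Fatou's lemma proves the claim.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:A} and~\eqref{eq:B}]
The power $G(z)^m$ is the product associated with $(A_1,\dots,A_n)$ repeated $m$
times. Therefore
\[
\Gamma_s(G(\theta))\le\frac{\Lambda_s(G(\theta)^m)}m
\le\theta\int_\bR\frac{\Lambda_s(G(1+\ci t)^m)}m\,\di\beta_\theta(t).
\]
Along $m=2^j$ the integrands are uniformly bounded above and decrease to
$\Gamma_s(G(1+\ci t))$. This proves~\eqref{eq:A}.

The product associated with $(A_n,\dots,A_1,A_1,\dots,A_n)$ is
$G(\bar z)^\dag G(z)$. It equals $|G(\theta)|^2$ at $\theta$ and $P(t)$ at
$1+\ci t$. So~\eqref{eq:A} and Lemma~\ref{lm:ev} give the first relation
in~\eqref{eq:B}. The second follows from
\begin{equation}\label{eq:P}
\Gamma_s(P(t))\le\Lambda_s(G(1-\ci t))+\Lambda_s(G(1+\ci t))
\end{equation}
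and the evenness of $\beta_\theta$. For $s=\ell<\infty$, equality
in~\eqref{eq:horn} shows that every term has logarithmic integral
$\sum_j\Lambda_\ell(A_j)$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:C}]
Only the first relation needs proof. Let the $H_j$ be bounded. Then
$\|G(\theta)-e^{\theta K}\|=O(\theta^2)$, so
$\Lambda_s(G(\theta))/\theta\to\Lambda_s(e^K)$ as $\theta\searrow0$. Since
$\Lambda_s(G(1+\ci t))$ is bounded, \eqref{eq:S} gives
$\Lambda_s(e^K)\le\int\Lambda_s(G(1+\ci t))\,\di\beta_0$. Repeating the tuple
$m$ times replaces $K$ by $mK$ and $G$ by $G^m$. Dividing by $m=2^j$ and passing
to the limit as before, we obtain
\begin{equation}\label{eq:GT}
\Lambda_s(e^K)\le\int_\bR\Gamma_s(G(1+\ci t))\,\di\beta_0(t).
\end{equation}
For $s=\ell<\infty$ both sides equal $\tau(K)$.

In general, form $K_m$ and $G_m$ from the bounded operators $\max\{H_j,-m\}$.
Then $K\le K_m$ as forms, so the ranges of $1_{(r,\infty)}(K)$ and
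$1_{(-\infty,r]}(K_m)$ intersect trivially. Hence
$\tau(1_{(r,\infty)}(K))\le\tau(1_{(r,\infty)}(K_m))$ for all $r$, which gives
$\Lambda_s(e^K)\le\Lambda_s(e^{K_m})$. Moreover $G_m(1+\ci t)\to G(1+\ci t)$ in
norm, with uniformly bounded norms. Upper semicontinuity of $\Gamma_s$ and
Fatou's lemma carry~\eqref{eq:GT} over to the limit.
\end{proof}

\section{Sharpness and equality cases}\label{sec:sharp}

In this section $H_1,\dots,H_n$ are Hermitian $d\times d$ matrices, and
\[
G(z)=e^{zH_1}\cdots e^{zH_n},\qquad K=\sum_jH_j,\qquad L:=\sum_j\|H_j\| .
\]
For $k\le d$ and $\theta\in[0,1)$, the $k$th gap in~\eqref{eq:A}, or in the
first relation of~\eqref{eq:C} if $\theta=0$, is
\[
\delta_k(\theta):=\int_\bR\Gamma_k(G(1+\ci t))\,\di\beta_\theta(t)
-\frac{\Gamma_k(G(\theta))}\theta .
\]
At $\theta=0$ the quotient stands for $\sum_{i\le k}\lambda_i(K)$.

\begin{theorem}\label{th:sharp}
For every $r>0$,
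\begin{equation}\label{eq:disc}
\lambda(K)\prec\frac2{\pi r}\int_{-\pi/2}^{\pi/2}
\log\ev\bigl(G(re^{\ci\varphi})\bigr)\cos\varphi\,\di\varphi .
\end{equation}
Suppose that $k<d$ and $\gamma:=\lambda_k(K)-\lambda_{k+1}(K)>0$, and put
$R:=\gamma/(40L^2)$.
\begin{enumerate}[(a)]
\item If $r\le R$, the $k$th partial sums of the two sides of~\eqref{eq:disc}
are equal.
\item If $R>1$, then for all $\theta\in[0,1)$,
\[
0\le\delta_k(\theta)\le\frac{\pi kL}{\cosh\bigl(\pi(R-1)/2\bigr)} .
\]
\end{enumerate}
\end{theorem}

Replacing each $H_j$ by $\eps H_j$ replaces $R$ by $R/\eps$. So if $K$ has
simple spectrum, all the gaps $\delta_k(\theta)$ are $O(e^{-c/\eps})$,
and~\eqref{eq:disc} with fixed $r$ is an identity for small $\eps$. The first
relation in~\eqref{eq:B} is a case of~\eqref{eq:A}, so it is covered too. The
use of a half-disc in place of the strip is due to Garg, Lee, Song and
Srivastava~\cite{GLSS}, who worked with Schatten norms.

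Write $z=x+\ci y$ and $\psi(z):=\Gamma_k(G(z))$. This function is continuous. It
is subharmonic for $x>0$, and $|\psi(z)|\le kLx$ for $x\ge0$ because
$\|G(z)^{\pm1}\|\le e^{Lx}$. The point is that it is harmonic near the origin.

\begin{lemma}\label{lm:harmonic}
We have $\psi(x)/x\to\sum_{i\le k}\lambda_i(K)$ as $x\searrow0$. With $\gamma>0$
and $R$ as above, $\psi$ is harmonic on $\{|z|<R,\ x>0\}$.
\end{lemma}

\begin{proof}
We may assume $L>0$. For $|z|\le1/(2L)$ we have $\|G(z)-I\|\le e^{1/2}-1<1$. The
logarithmic series thus defines a holomorphic function $T(z):=z^{-1}\log G(z)$
with $T(0)=K$. The eigenvalues of $G(z)$ are the numbers $e^{z\kappa}$, where
$\kappa$ runs over the eigenvalues of $T(z)$. This proves the first claim.

Since $\|\log G(z)\|\le-\log(2-e^{1/2})<1.05$, the maximum principle gives
$\|T(z)\|\le2.1L$. By Cauchy's estimate, $\|T'(z)\|\le9L^2$ for
$|z|\le1/(4L)$. This disc contains $|z|\le R$, as $\gamma\le2L$.

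Let $|z|\le R$. Then $\|T(z)-K\|\le9\gamma/40$, so every eigenvalue $\kappa$ of
$T(z)$ is within $9\gamma/40$ of the spectrum of $K$. By continuity, exactly $k$
of them satisfy $\re\kappa\ge\lambda_k(K)-9\gamma/40$, and the others satisfy
$\re\kappa\le\lambda_{k+1}(K)+9\gamma/40$. The sum $\sigma(z)$ of the first
group is holomorphic.

Since $G(\ci y)$ is unitary, $T(\ci y)$ is Hermitian. Hence
$|\im\kappa|\le\|T(z)-T(\ci y)\|\le9L^2x$ for $x>0$, and
\[
\Bigl|\frac1x\log|e^{z\kappa}|-\re\kappa\Bigr|=\frac{|y\im\kappa|}x
\le\frac{9\gamma}{40}.
\]
As $4\cdot9/40<1$, the first group gives exactly the $k$ eigenvalues of $G(z)$
of largest modulus. Thus $\psi(z)=\re(z\sigma(z))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $h$ be the harmonic function on $|z|<r$ with boundary values $\psi(z)$ on
the right semicircle and $-\psi(-\bar z)$ on the left one. It vanishes on the
imaginary axis, so $\psi\le h$ on the right half-disc. By Poisson's formula,
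\[
\partial_xh(0)=\frac2{\pi r}\int_{-\pi/2}^{\pi/2}
\psi(re^{\ci\varphi})\cos\varphi\,\di\varphi .
\]
Comparing $\psi(x)/x$ with $h(x)/x$ as $x\searrow0$ gives the $k$th inequality
in~\eqref{eq:disc}. It is an equality when $\psi$ is harmonic on the half-disc.
This is so for $k=d$, where $\psi=x\tr K$, and in case (a) by
Lemma~\ref{lm:harmonic}.

For (b), let $h$ instead be the bounded harmonic function on the strip $0<x<1$
that agrees with $\psi$ on both edges. Then $|h|\le kLx$, and $v:=h-\psi$
satisfies $v(\theta)=\theta\delta_k(\theta)$ for $0<\theta<1$. By
Lemma~\ref{lm:harmonic}, $v$ is harmonic on the rectangle $0<x<1$, $|y|<R-1$. It
vanishes on the vertical sides, and $v\le2kLx\le2kL\sin(\pi x/2)$ on the
horizontal ones. By the maximum principle,
\[
v(z)\le2kL\,\frac{\sin(\pi x/2)\cosh(\pi y/2)}{\cosh(\pi(R-1)/2)}
\]
on the rectangle. Put $z=\theta$ and divide by $\theta$. The case $\theta=0$
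follows by taking the limit, and the lower bound is Theorem~\ref{th:main}.
\end{proof}

The singular value bound behaves very differently. Put
$E_\theta:=|G(\theta)|^{1/\theta}$ for $\theta>0$ and $E_0:=e^K$. A unitarily
invariant norm is \emph{strictly increasing} if $0\le A\le B$ and
$\unorm A=\unorm B$ force $A=B$. The trace norm is an example.

\begin{theorem}\label{th:equality}
Fix $\theta\in[0,1)$, $q>0$ and a strictly increasing unitarily invariant norm.
The following are equivalent:
\begin{enumerate}[(1)]
\item $e^{zH_1}\cdots e^{zH_n}=e^{zK}$ for all $z\in\mathbb{C}$;
\item $\unorm{E_\theta^q}=\int\unorm{\,|G(1+\ci t)|^q}\,\di\beta_\theta(t)$;
\item $\log\unorm{E_\theta^q}=\int\log\unorm{\,|G(1+\ci t)|^q}\,\di\beta_\theta(t)$;
\item $\lambda(E_\theta)=\exp\int\log\mu(G(1+\ci t))\,\di\beta_\theta(t)$.
\end{enumerate}
\end{theorem}

For $n=2$, condition (1) means that $H_1$ and $H_2$ commute, in agreement
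with~\cite{Hiai94}. For $n=3$, Hiai~\cite[Example~4.1]{Hiai24} found a case of
equality in which no natural commutation relation holds, and left the
characterization open. His triple $(X\oplus X,\,(-X)\oplus(-Y),\,Y\oplus Y)$
satisfies (1). In general (1) is a finite test. If $Q_j(\kappa)$ denotes the
spectral projection of $H_j$ at $\kappa$, it says that
$\sum_{\kappa_1+\dots+\kappa_n=\kappa}Q_1(\kappa_1)\cdots Q_n(\kappa_n)$ is the
spectral projection of $K$ at $\kappa$, for every $\kappa$.

\begin{proof}[Proof of {\rm(1)}$\implies${\rm(2)}$\implies${\rm(3)}$\implies${\rm(4)}]
Under (1) we have $E_\theta=|G(1+\ci t)|=e^K$, so (2) holds. Let $b$ be the
right-hand side of (4). Theorems~\ref{th:main} and~\ref{th:weak} and Jensen's
inequality give $\lambda(E_\theta)\prec_{\log}b$ and
\begin{align*}
\unorm{E_\theta^q}\le\unorm{b^q}
&\le\exp\int\log\unorm{\,|G(1+\ci t)|^q}\,\di\beta_\theta\\
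&\le\int\unorm{\,|G(1+\ci t)|^q}\,\di\beta_\theta .
\end{align*}
Hence (2) implies (3), and (3) implies $\unorm{E_\theta^q}=\unorm{b^q}$. Two
positive definite matrices that are related by $\prec_{\log}$ and agree in a
strictly increasing norm have the same eigenvalues \cite[Lemma~5.3]{Hiai24}.
This gives (4).
\end{proof}

\begin{proof}[Proof of {\rm(4)}$\implies${\rm(1)}]
Choose orthonormal bases $(e_i)$ and $(\tilde e_i)$ as follows. If $\theta>0$,
let $G(\theta)e_i$ equal $\tilde e_i$ times the $i$th singular value. If
$\theta=0$, let $Ke_i=\lambda_i(K)e_i$ and $\tilde e_i=e_i$. The entire function
\[
D_k(z):=\det\bigl[\langle\tilde e_i,G(z)e_j\rangle\bigr]_{i,j\le k}
\]
satisfies $\log|D_k(z)|\le\Lambda_k(G(z))$, and in particular
$|D_k(\ci t)|\le1$. We claim that
\begin{equation}\label{eq:rem}
\int_\bR\Lambda_k(G(1+\ci t))\,\di\beta_\theta(t)-\Lambda_k(E_\theta)
\ge\int_\bR\log\frac1{|D_k(\ci t)|}\,\di\alpha_\theta(t).
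\end{equation}
For $\theta>0$ this is Lemma~\ref{lm:hirschman} for $\log|D_k|$, since
$\log|D_k(\theta)|=\theta\Lambda_k(E_\theta)$. For $\theta=0$, apply that lemma
at a point $\vartheta>0$ and let $\vartheta\searrow0$. We have
$D_k(\vartheta)=1+\vartheta\Lambda_k(e^K)+O(\vartheta^2)$, and Fatou's lemma
applies to the non-negative integrand on the right.

Under (4), \eqref{eq:rem} forces $|D_k(\ci t)|=1$ for all $t$ and $k$. The
unitary $G(\ci t)$ therefore maps $\operatorname{span}(e_1,\dots,e_k)$ onto
$\operatorname{span}(\tilde e_1,\dots,\tilde e_k)$. Taking $t=0$ shows that
these two spaces coincide. So $G(\ci t)$ is unitary and triangular in the basis
$(e_i)$, hence diagonal. By analytic continuation $G(z)$ is diagonal for all
$z$. Each diagonal entry is a zero-free entire function of exponential type with
value $1$ at $0$, and is thus of the form $e^{\kappa z}$. Hence
$G(z)=e^{zG'(0)}=e^{zK}$.
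\end{proof}

\begin{remark}
Let $\theta=0$ and suppose that (1) fails. By the last proof, the real analytic
function $1-|D_k(\ci t)|^2$ is not identically zero for some $k$. Passing to
$\eps H_j$ replaces $D_k(z)$ by $D_k(\eps z)$. So by~\eqref{eq:rem} the $k$th
gap in~\eqref{eq:hkt} is at least $c\,\eps^N$ for some $c,N>0$ and all small
$\eps$. When $K$ has simple spectrum, Theorem~\ref{th:main} thus reduces a
polynomial error to an exponentially small one.
\end{remark}

\section{Application to norm inequalities and recoverability}\label{sec:app}

We now insert Theorem~\ref{th:main} into Theorems~\ref{th:weak}
and~\ref{th:strong}.

\begin{corollary}\label{cor:norm}
In the setting of Theorem~\ref{th:main}, for every symmetric norm and every
non-decreasing $f\in\cC_{\log}$,
\begin{align*}
\log\unorm{f(|G(\theta)|^{1/\theta})}
&\le\int_\bR\log\unorm{f(\ev(P(t))^{1/2})}\,\di\beta_\theta(t),\\
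\log\unorm{f(e^K)}
&\le\int_\bR\log\unorm{f(\ev(G(1+\ci t)))}\,\di\beta_0(t).
\end{align*}
The same holds without the logarithms for non-decreasing $g\in\cC$. Monotonicity
is not needed where Theorem~\ref{th:main} gives $\prec_{\log}$.
\end{corollary}

The right-hand sides are at most those of \cite[Cors.~16 and~18]{HKT}. To see
this, apply Theorem~\ref{th:strong} with a two-point space to~\eqref{eq:P}, and
with a one-point space to $\ev(X)\prec_{\log}\mu(X)$. As an example, three
Hermitian matrices satisfy
\[
\tr e^{H_1+H_2+H_3}\le\int_\bR\sum_{i=1}^d\ev_i\Bigl(e^{\frac{1+\ci t}2H_1}
e^{\frac{1+\ci t}2H_2}e^{\frac{1+\ci t}2H_3}\Bigr)^2\di\beta_0(t).
\]
Bounding the sum by the squared Hilbert-Schmidt norm recovers Lieb's triple
matrix inequality~\cite{Lieb} in the form given in~\cite{SBT}.

Because Theorem~\ref{th:main} allows unbounded operators, the method of
Kosaki~\cite{Kosaki} transfers it to algebras without a trace, for all $p>0$.

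\begin{corollary}
Let $A_j$ be positive elements of the Haagerup spaces $L^{p_j}$ of an arbitrary
von Neumann algebra, where $0<p_j\le\infty$ and $1/p:=\sum_j1/p_j>0$. Then for
$\theta\in(0,1)$,
\[
\frac1\theta\log\|G(\theta)\|_{p/\theta}
\le\int_\bR\log\bigl\|\,|G(1+\ci t)|\,\bigr\|_p\,\di\beta_\theta(t).
\]
\end{corollary}

\begin{proof}
Let $\cM$ be the continuous core with its canonical trace. The dual action at
time $r$ multiplies $G(z)$ by $e^{-rz/p}$, so $|G(z)|\in L^{p/\re z}$. Every
$X\in L^q$ has $\mu_u(X)=u^{-1/q}\|X\|_q$ by \cite[Lemma~4.8]{FK}, and in
particular lies in $\cL$. Evaluate~\eqref{eq:B} at $s=1$ and cancel the term
$1/p$ on both sides.
\end{proof}

Finally we turn to quantum information. Let $\rho,\sigma$ be invertible density
matrices, and let $\cN$ be a quantum channel with $\cN(\sigma)$ invertible.
Write $D(\rho\|\omega):=\tr\rho(\log\rho-\log\omega)$ for $\omega>0$, and
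\[
\Delta:=D(\rho\|\sigma)-D(\cN(\rho)\|\cN(\sigma)).
\]
The states recovered by the rotated Petz maps are
\[
\rho_t:=\sigma^{\frac{1-\ci t}2}\,\cN^\dag\Bigl(\cN(\sigma)^{-\frac{1-\ci t}2}
\cN(\rho)\,\cN(\sigma)^{-\frac{1+\ci t}2}\Bigr)\,\sigma^{\frac{1+\ci t}2}.
\]
It is known that $\Delta\ge-\int\log F(\rho,\rho_t)\,\di\beta_0$, where
$F(\rho,\omega)=\|\rho^{1/2}\omega^{1/2}\|_1^2$~\cite{JRSWW}. It is also known
that $\Delta\ge D_M(\rho\|\int\rho_t\,\di\beta_0)$, where $D_M$ is the measured
relative entropy~\cite{SBT}. Yang~\cite{Yang} recently gave an exact formula for
the gap in the second bound, which involves the modular flows. The following
bound depends only on $\rho$ and the $\rho_t$, and dominates both earlier ones.
We use the R\'enyi divergences of~\cite{AD},
\[
D_{\alpha,1-\alpha}(\rho\|\omega):=\frac1{\alpha-1}\log\sum_i
\lambda_i\bigl(\rho^{\frac\alpha{1-\alpha}}\omega\bigr)^{1-\alpha},
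\]
which reduce to $-\log F$ at $\alpha=\frac12$.

\begin{corollary}\label{cor:rec}
We have
\begin{equation}\label{eq:rec}
\Delta\ge\sup_{\omega>0}\Bigl\{D(\rho\|\omega)-\int_\bR\sum_i\lambda_i(\rho)
\log\lambda_i(\omega^{-1}\rho_t)\,\di\beta_0(t)\Bigr\}.
\end{equation}
The supremum is at least $D_M(\rho\|\int\rho_t\,\di\beta_0)$, and at least
$\int D_{\alpha,1-\alpha}(\rho\|\rho_t)\,\di\beta_0$ for every
$\alpha\in(0,1)$.
\end{corollary}

\begin{proof}
Let $V$ be a Stinespring isometry of $\cN$. As in~\cite{JRSWW}, we use a product
of complex powers, namely
\[
X(z):=\bigl(\cN(\rho)^{z/2}\cN(\sigma)^{-z/2}\otimes I\bigr)V\sigma^{z/2}\omega^{-z/2}.
\]
Its singular values lie in $[e^{-C\re z},e^{C\re z}]$ for some $C$. The
eigenvalues of $|X(1+\ci t)|^2$ are those of $\omega^{-1}\rho_t$, and
$|X(\theta)|^2=I+\theta Y+O(\theta^2)$ with
\[
Y:=\cN^\dag\bigl(\log\cN(\rho)-\log\cN(\sigma)\bigr)+\log\sigma-\log\omega .
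\]
Pad $X$ with zeros to make it square, apply~\eqref{eq:S}, and let
$\theta\searrow0$. This gives
$\sum_{i\le k}\lambda_i(Y)\le\int\sum_{i\le k}\log\lambda_i(\omega^{-1}\rho_t)\,\di\beta_0$
for all $k$. Put $p_i:=\lambda_i(\rho)$. By Ky Fan's maximum principle and
summation by parts,
\[
D(\rho\|\omega)-\Delta=\tr\rho Y\le\sum_ip_i\lambda_i(Y)
\le\int_\bR\sum_ip_i\log\lambda_i(\omega^{-1}\rho_t)\,\di\beta_0(t).
\]
This is~\eqref{eq:rec}.

For the comparisons we use $\sum_ip_i\log(c_i/p_i)\le\log\sum_ic_i$. Taking
$c_i=\lambda_i(\omega^{-1}\rho_t)$ and applying Jensen's inequality shows that
the expression in braces is at least
\[
\tr\rho\log\omega^{-1}-\log\tr\Bigl(\omega^{-1}\int\rho_t\,\di\beta_0\Bigr).
\]
The supremum of this over $\omega>0$ is $D_M(\rho\|\int\rho_t\,\di\beta_0)$
by~\cite{BFT}. For $\omega=\rho^{-\alpha/(1-\alpha)}$ and
$c_i=\lambda_i(\omega^{-1}\rho_t)^{1-\alpha}$, the expression in braces equals
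$\frac1{\alpha-1}\int\sum_ip_i\log(c_i/p_i)\,\di\beta_0$. This is at least
$\int D_{\alpha,1-\alpha}(\rho\|\rho_t)\,\di\beta_0$.
\end{proof}

The improvement can be strict. For $\cN=\tr$ we have $\rho_t=\sigma$, and the
choice $\omega=\sigma$ makes~\eqref{eq:rec} an equality. Both earlier bounds are
then smaller than $\Delta$ unless $\rho$ and $\sigma$ commute~\cite{BFT}.

\appendix
\section{Proof of Proposition~\ref{pr:sub}}\label{app:sub}

We first recall Brown's result~\cite{Brown} for a projection $e$ with
$\tau(e)=s$ and a holomorphic function $E$ with values in $e\cM e$. Computing in
$e\cM e$ with $Y:=E^\dag E+\eps e$, we find
\[
\partial_{\bar z}\partial_z\,\tau(\log Y)
=\tau\bigl(Y^{-1}E'^\dag(e-EY^{-1}E^\dag)E'\bigr)\ge0,
\]
because $EY^{-1}E^\dag\le e$. As $\eps\searrow0$, the subharmonic functions
$\frac12\tau(\log Y)$ decrease to $\Lambda_s(E(z))$, which is therefore
subharmonic.

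Now consider $F$. Tensoring $\cM$ with $L^\infty[0,1]$ does not change $\mu$, so
we may assume that $\cM$ has no minimal projections. The function
$\Lambda_s(F(z))$ is upper semicontinuous. It remains to check the sub-mean
value inequality at a point $z_0$ where it is finite.

Let $X=F(z_0)=V|X|$ be the polar decomposition, and put
$r:=\lim_{u\nearrow s}\mu_u(X)$ and $p:=1_{(r,\infty)}(|X|)$. Then
$\tau(p)\le s$, and $\mu_u(X)=r$ for $\tau(p)\le u<s$. If $\tau(p)=s$, let
$e:=p$. Otherwise $r>0$, and for $0<\eta<r$ the projection
$1_{(r-\eta,\infty)}(|X|)$ has trace at least $s$. We then choose a projection
$q\le1_{(r-\eta,r]}(|X|)$ with $\tau(q)=s-\tau(p)$ and let $e:=p+q$.

Put $E(z):=eV^\dag F(z)e$, so that $\Lambda_s(E(z))\le\Lambda_s(F(z))$. If
$e=p$, then $\Lambda_s(E(z_0))=\Lambda_s(X)$. Otherwise
$E(z_0)=p|X|+q|X|q$, and hence
\[
\Lambda_s(E(z_0))\ge\Lambda_s(X)+(s-\tau(p))\log(1-\eta/r).
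\]
By the first paragraph, $\Lambda_s(E(z_0))$ is at most the mean of
$\Lambda_s(F)$ over any circle about $z_0$ in the half-plane. Letting
$\eta\searrow0$ shows that $\Lambda_s(F)$ is subharmonic. So is $\Gamma_s(F)$,
being the decreasing limit of $2^{-j}\Lambda_s(F^{2^j})$.

Finally, if $\|F(z)\|\le e^{C\re z}$, then $\Lambda_s(F(z))\le sC\re z$.
Lemma~\ref{lm:hirschman} with $v_0=0$ and $v_1(t)=\Lambda_s(F(1+\ci t))$
gives~\eqref{eq:S}.\qed

\end{document}
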